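\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\Leg}{\operatorname{Leg}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ini}{\operatorname{in}}

\begin{document}
\title[Webs with few non linear foliations]{Planar webs of maximal rank with few non linear foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53A60, 14C21, 16S32}
\keywords{Web geometry, exceptional webs, abelian relations, differential operators}

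\begin{abstract}
We study planar $d$-webs of maximal rank in which all but $k\geq1$ of the foliations are linear. For $d\geq24k^2$ we prove that the linear foliations form the web dual to an algebraic curve. For $d$ large with respect to $k$, we prove that such a web with more than $c(k)$ moduli has $k\leq2$. Its non linear part then consists of the orbits of a projective vector field or comes from a pencil of conics, and all but $c(k)$ of its moduli are accounted for by members of a pencil contained in the curve. So these exceptional webs have at most $d/2+c(k)$ moduli, which is sharp, and boundedly many when $k\geq3$. Algebraic webs have about $d^2/2$.
\end{abstract}
\maketitle

\section{Introduction}

A planar $d$-web is formed by the integral curves of an equation
$$F(x,y,y')=a_0(x,y)(y')^d+\cdots+a_d(x,y)=0$$
near a point where the $d$ roots are distinct. If $u_1,\dots,u_d$ are first integrals of its foliations, an abelian relation is an identity $\sum f_i(u_i)=0$. The number of independent relations, the rank, is at most $\pi_d=\frac12(d-1)(d-2)$. The webs dual to plane curves reach this bound. The other webs that reach it, up to changes of coordinates, are called exceptional. Chern and Griffiths \cite{CG} regarded their determination as the fundamental problem of the subject, and expected that there are not many.

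There is no exceptional web for $d\leq4$ (Lie, Poincar\'e), and Bol found one for $d=5$ (see \cite{BB,PP2}). H\'enaut \cite{H04} expressed maximal rank as the flatness of a connection. Ripoll \cite{R} computed this connection for $d=4,5$ in terms of the linearization polynomial, and reduced exceptional $5$-webs to an explicit differential system. Pirio and Tr\'epreau \cite{PT} found a one-parameter family of them.

Exceptional webs with $d$ arbitrarily large come from three sources. Mar\'in, Pereira and Pirio \cite{MPP} add to an algebraic web the orbits of a projective vector field which preserves it. Pereira and Pirio \cite{PP1} found four series while classifying, on compact surfaces, the exceptional webs made of pencils of lines and one more foliation. Falla Luza, Mar\'in and Pereira \cite{FMP} add two foliations dual to a pencil of conics, and prove that no other foliation of degree at least two can be used in the same way. All these webs are linear up to one or two foliations, and those of \cite{MPP,FMP} depend on up to about $d/2$ parameters.

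\medskip

This paper proves a converse. We consider an arbitrary germ of $d$-web of maximal rank with $k$ non linear foliations, $d$ being large with respect to $k$. No algebraicity, symmetry or genericity is assumed.

We first characterize maximal rank by the existence of one scalar differential operator of order $d$ (proposition \ref{crit}). We use it to show that the linear part of the web is dual to a curve $C$ as soon as $d\geq24k^2$ (theorem \ref{linpart}). For $k=0$ this is the theorem of Lie--Darboux--Griffiths.

We then linearize the operator, and show that the deformations of the web satisfy ordinary differential equations along the non linear leaves, of an order which does not depend on $d$ (proposition \ref{ode}). The main result follows (theorem \ref{main}). \emph{If the web has more than $c(k)$ moduli, then $k\leq2$, its non linear part is of one of the two kinds used in \cite{MPP} and \cite{FMP}, and all but $c(k)$ of its moduli are accounted for by members of a pencil contained in $C$.} We end with examples showing that the resulting bound $d/2+c(k)$ is sharp.

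This does not settle the whole problem of Chern and Griffiths. We say nothing about small $d$, in particular $d=5$, nor about webs with many non linear foliations. The webs with at most $c(k)$ moduli are not listed, and $c(k)$ is not computed. The last step of the proof, which identifies the pencil, uses theorem C of the preprint \cite{FMP}. The bound $d/2+c(k)$ does not depend on it.

\section{Objects and tools}

General references are \cite{BB,PP2}. We denote by $K$ and $\widehat K$ the fraction fields of $\C\{x,y\}$ and $\C[[x,y]]$, and we put $\DD=K[\partial_x,\partial_y]$.

\subsection{Webs}
A $d$-web $\W$ is given by $d$ pairwise transverse germs of foliations at the origin. We assume that none is vertical, we call $p_i$ their slopes, and we normalize their first integrals by $u_i(0,y)=y$. We often write $u_i$ for the foliation itself. In an abelian relation we require $f_i(0)=0$.

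Let $\ell_i$ be the linear part of $u_i$. The lowest terms of a relation give a relation between the $\ell_i^n$, and these form a space of dimension $\max(d-n-1,0)$. Hence $\rk\W\leq\pi_d$, and a relation is determined by its jet of order $d-2$. The abelian relations, formal or convergent, are the horizontal sections of a connection $(E,\nabla)$ of rank $\pi_d$, and they form a local system (\cite{H04,R}). So the rank does not depend on the base point.

A foliation is \emph{linear} if its leaves are straight in the coordinates $x,y$. The linearization of a $4$-web is unique up to projective maps (\cite[Cor.~6.1.9]{PP2}). So a web of maximal rank with four linear foliations and a non linear one is exceptional.

A point $(x,y)$ is a line of the dual plane. A reduced curve $C$ of degree $m$ in the dual plane defines a linear $m$-web $\Leg C$. A foliation $\F$ of degree $q$ of the dual plane defines a $q$-web $\Leg\F$, whose leaves are the duals of the leaves of $\F$. We use the same letter for a curve and its equation.

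\begin{theo}[Abel; Lie--Darboux--Griffiths \cite{G}]\label{LDG}
The web $\Leg C$ has maximal rank. A linear $m$-web which has an abelian relation without zero term is $\Leg C$ for a reduced curve $C$ of degree $m$.
\end{theo}

\begin{theo}[{\cite[Theorem C]{FMP}}]\label{FMP}
Let $\F$ be a foliation of degree $q$ with an irreducible invariant curve $\Lambda$ of degree at least $2$, whose dual is not contained in the discriminant of $\Leg\F$. Then $\Leg\Lambda\boxtimes\Leg\F$ has maximal rank if and only if $q=1$, or $q=2$ and $\F$ is a pencil of conics.
\end{theo}

\begin{defn}
The \emph{number of moduli} $\mu(\W)$ is the transcendence degree over $\mathbb Q$ of the field generated by the Taylor coefficients of $p_1,\dots,p_d$.
\end{defn}

If these coefficients vary with rank $n$ in a holomorphic family of webs, a very general member has $\mu\geq n$. So a bound on $\mu$ bounds the dimension of every family. For a very general curve $C$ of degree $d$, one has $\mu(\Leg C)=d(d+3)/2$.

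\subsection{Homogeneous operators}
An operator $B\in\DD$ \emph{kills} the foliation $u$ if $Bf(u)=0$ for all $f$. Write $Be^{\lambda u}=[B]e^{\lambda u}$ with $[B]\in K[\lambda]$. Then $B$ kills $u$ if and only if $[B]=0$, and in that case the symbol of $B$ vanishes at $du$.

We regard a function of $(x,y)$ as the restriction to $z=1$ of a homogeneous function of some degree $w$. On it $\partial_z$ acts as $w-x\partial_x-y\partial_y$. First integrals have degree $0$. A form $Q(\xi_1,\xi_2,\xi_3)$ of degree $n$ gives an operator $Q(\partial)=Q(\partial_x,\partial_y,\partial_z)$, which lowers the degree by $n$ and has symbol $Q(\xi,\eta,-x\xi-y\eta)$. These operators commute. The coefficient of $\lambda^n$ in $[Q(\partial)]$ is $Q(\nabla u)$, where
$$\nabla u=(u_x,u_y,-xu_x-yu_y).$$

If $u$ is linear, then $\nabla u=u_y\gamma(u)$ for an arc $\gamma$ of the dual plane. Thus $\partial_af(u)=\partial_yg(u)$ with $g'=\gamma_af'$, and by induction
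\begin{equation}\label{lin}
Q(\partial)f(u)=\partial_y^n\,g(u),\qquad g'=Q(\gamma)f'\qquad(n\geq1).
\end{equation}
In particular $C(\partial)$ kills every foliation of $\Leg C$.

If $u$ is not linear, $\nabla u$ is a generically \'etale map to the dual plane. It sends the leaves to their dual curves, which we call \emph{dual leaves}. A general dual leaf is not contained in a line.

\subsection{Systems of bounded size}
We use the standard facts on good filtrations (\cite[Ch.~2]{Bj}): the support of the graded module does not depend on the filtration, and it behaves well for submodules and sums. The next lemma is of a well known kind. We prove it by the method of \cite{DS}; see \cite{ChG} for effective versions.

\begin{lem}\label{unif}
Let $D,T$ be commuting derivations of a field $L$ of characteristic zero. Let $M$ be an $L[D,T]$-module with at most $N$ generators and $N$ relations, of order at most $N$, and let $w$ be one of the generators. Each of $\dim_LL[D]w$ and $\dim_LL[D,T]w$ is either infinite or bounded in terms of $N$ alone.
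\end{lem}

\begin{proof}
Order the monomials first by generator, $w$ being the lowest, then by degree in $T$, then by degree in $D$. Both dimensions can be read from the set of leading monomials of the module of relations. Suppose that a sequence of presentations gives pairwise distinct such sets, and pass to an ultraproduct of the fields. There the module of relations has a finite Gr\"obner basis. By Buchberger's criterion, this is certified by finitely many identities between finitely many coefficients and their derivatives. These identities hold in almost all factors, which therefore have the same leading monomials. This is a contradiction.
\end{proof}

If $w$ generates a $\DD$-module of dimension $n$ over $K$, the values of $w$ in the solutions over $\widehat K$ span at most $n$ dimensions over $\C$.

\begin{lem}\label{sep}
Let $D_1,\dots,D_k$ be pairwise independent vector fields, and let $H_j\in K[D_j]$ be non zero of order at most $N$. The solutions in $\widehat K^k$ of
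$$H_1w_1=\cdots=H_kw_k=0,\qquad w_1+\cdots+w_k=0$$
form a space whose dimension is bounded in terms of $k$ and $N$.
\end{lem}

\begin{proof}
The characteristic variety of $\DD w_j$ lies in the line where the symbol of $D_j$ vanishes. Since $\DD w_j\subset\sum_{i\neq j}\DD w_i$, it also lies in the union of the other lines. So $\DD w_j$ has finite dimension, and lemma \ref{unif} applies.
\end{proof}

\section{The operator associated with a web of maximal rank}

The following criterion is a form of Abel's method of elimination (\cite{PP2}). Operators with constant coefficients were used in the same spirit in \cite{PT}, for a parallel web and one more foliation.

\begin{prop}\label{crit}
A $d$-web has maximal rank if and only if some non zero $P\in\DD$ of order at most $d$ kills all its foliations. The symbol of $P$ then vanishes exactly, and simply, in the $d$ directions $du_i$.
\end{prop}

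\begin{proof}
At each point, consider the linear map which sends the derivatives of orders $1,\dots,d$ of $f_1,\dots,f_d$ to those of $\sum f_i(u_i)$. It goes from a space of dimension $d^2$ to one of dimension $\binom{d+2}2-1$. If the rank is maximal, its kernel has dimension at least $\pi_d$. Since $d^2-\pi_d=\binom{d+2}2-2$, it is not onto. A linear form over $K$ vanishing on its image is the required $P$. The assertion on the symbol is clear.

Conversely, work at a general point and let $N\geq d$. The operators $\partial^\alpha P$ with $|\alpha|\leq N-d$ impose $\binom{N-d+2}2$ independent conditions on the $N$-jet of $\sum f_i(u_i)$. So the relations modulo order $N+1$ form a space of dimension at least
$$dN-\binom{N+2}2+1+\binom{N-d+2}2=\pi_d .$$
Each of these spaces injects into the one for $N=d-2$, which has dimension at most $\pi_d$. Hence there are $\pi_d$ independent formal relations, and $(E,\nabla)$ is flat.
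\end{proof}

\begin{cor}\label{fact}
If $\W$ has maximal rank and contains $\Leg C$, then $P=A\circ C(\partial)$ with $A\in\DD$ of order $d-\deg C$.
\end{cor}

\begin{proof}
If an operator kills $\Leg C$, its symbol is divisible by that of $C(\partial)$. Subtract a left multiple of $C(\partial)$ and argue by induction on the order.
\end{proof}

\section{The linear part}

In this section $\W$ consists of a linear $m$-web $\Lin$, with $m\geq2$, and of $k\geq1$ non linear foliations $u_1,\dots,u_k$. We may move the base point.

\subsection{Relations involving non linear foliations}

\begin{lem}\label{discr}
There is an operator of order at most $(9m-6)/2$ which kills $\Lin$ and kills none of $u_1,\dots,u_k$.
\end{lem}

\begin{proof}
Let $n=\lfloor(3m-2)/2\rfloor$. An operator $B$ of order at most $2n$ has $(2n+1)(n+1)>3mn$ coefficients. For $B\circ\partial_y^n$ to kill one foliation is $3n$ linear conditions over $K$. So there is $B\neq0$ such that $B\circ\partial_y^n$ kills $\Lin$. By \eqref{lin}, $B\circ Q(\partial)$ kills $\Lin$ for every form $Q$ of degree $n$.

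Suppose that all these operators kill $u=u_j$. In the coordinates $(x,u)$, write $B=\sum_{b\leq b_0}B_b\partial_u^b$ with $B_b\in K[\partial_x]$ and $B_{b_0}\neq0$. The coefficient of $\lambda^{n+b_0}$ in $[BQ(\partial)]$ gives $B_{b_0}\big(Q(\nabla u)\big)=0$. So the forms of degree $n$ span at most $2n$ dimensions on a general dual leaf. But at a general point of this curve linear forms vanish to orders $0,1,2$, hence forms of degree $n$ vanish to all orders $0,\dots,2n$. This is a contradiction. So $B\circ Q(\partial)$ has the required property for a general $Q$.
\end{proof}

\begin{theo}\label{bound}
One has $\rk\W\leq\rk\Lin+k\big(\tfrac92m-4\big)+\binom k2$.
\end{theo}

\begin{proof}
Let $R$ be the operator of the lemma. Then $Rf(u_j)=\sum_{i=1}^{s_j}a_{ji}f^{(i)}(u_j)$ with $1\leq s_j\leq(9m-6)/2$. Choose a base point where the $a_{ji}$ are holomorphic and no $a_{js_j}$ vanishes.

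Modulo the relations of $\Lin$, a relation of $\W$ is determined by $(f_1,\dots,f_k)$, and $\sum_jRf_j(u_j)=0$. Asking that each $f_j$ vanish to order $s_j$ imposes $\sum(s_j-1)$ conditions. Under these conditions, the lowest terms give a relation between $\ell_1^n,\dots,\ell_k^n$ for some $n\geq0$. This leaves at most $\sum_{n=0}^{k-1}(k-n-1)=\binom k2$ dimensions.
\end{proof}

\subsection{Algebraicity}

\begin{theo}\label{linpart}
Let $\W$ be a $d$-web of maximal rank with exactly $k\geq1$ non linear foliations. If $d\geq24k^2$, its linear foliations form the web $\Leg C$ of a reduced curve $C$ of degree $d-k$.
\end{theo}

\begin{proof}
Here $m\geq23k^2\geq16k+7$. Let $C$ be the union of the irreducible curves whose whole dual web is contained in $\W$, and let $m_1=m-t$ be its degree. By theorem \ref{LDG}, every relation of $\Lin$ is a relation of $\Leg C$. So theorem \ref{bound} gives $\pi_{m_1}\geq\pi_m-\frac72km+3k$, that is
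$$t(2m-t-3)\leq7km-6k .$$
The left side is concave in $t$, and the inequality fails for $t=4k$ and for $t=m$. Hence $t\leq4k-1$.

Write $P=A\circ C(\partial)$. The order $n=k+t$ of $A$ is at most $5k-1$, so that $m_1+n\geq\binom{n+2}2$. The operator $A$ acts in degree $-m_1<0$, and $x\partial_x+y\partial_y+\partial_z$ acts as a non zero scalar in every negative degree. We can therefore write $A=S(x,y;\partial)$, where $S$ is a form of degree $n$ in $\xi_1,\xi_2,\xi_3$ with coefficients in $K$.

Suppose that a linear foliation $u$, with arc $\gamma$, is not in $\Leg C$. Then $C(\gamma)\neq0$, and \eqref{lin} shows that $A\,\partial_y^{m_1}g(u)=0$ for all $g$. Fix a general point $p$. By \eqref{lin} again, the value of this expression at $p$ is that of $\partial_y^{m_1+n}h(u)$, where $h'=S(p;\gamma)g'$. Since $g$ is arbitrary, $S(p;\gamma)$ vanishes to order at least $m_1+n$ at $u(p)$.

At a general point of an arc, a form of degree $n$ which is not zero on the arc vanishes to order less than $\binom{n+2}2$, as one sees from the Wronskian. So $S(p;\gamma)=0$ identically. Thus $\gamma$ lies on an irreducible curve $C'$ which divides $S$. Then the symbol of $C'(\partial)$ divides that of $P$, so $\Leg C'\subset\W$ and $C'\subset C$. This is a contradiction.
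\end{proof}

\section{The linearized equation}

From now on $\W$ has maximal rank, and consists of $\Leg C$, with $\deg C=m=d-k$, and of the non linear foliations $u_1,\dots,u_k$. \emph{Bounded} means bounded in terms of $k$ alone, and $d$ is assumed large in terms of $k$.

\subsection{Construction}
Write $P=A\circ C(\partial)$. We normalize $C$ so that one of its coefficients is $1$, and $A$ so that the coefficient of $\partial_x^k$ is $1$. The symbol of $A$ vanishes simply at $du_1,\dots,du_k$.

A derivation $\delta$ of the field $\C$ acts on $\widehat K$ through Taylor coefficients, and commutes with $\partial_x,\partial_y$. The number $\mu(\W)$ is the dimension of the space of all $(\delta p_1,\dots,\delta p_d)$. If $\delta C=0$, then $\delta p_i=0$ for the linear foliations.

Fix one non linear foliation $u=u_j$, of slope $p$. In the coordinates $(x,u)$, put $D=\partial/\partial x$ and $T=\partial/\partial u$, so that $D$ is tangent to the leaves. Put
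$$v=\delta u,\qquad\chi=(\delta C)(\nabla u).$$
Then $Dv=-u_y\,\delta p$. Applying $\delta$ to $[P]=0$ gives
\begin{equation}\label{lineq}
[(\delta A)\,C(\partial)]+[A\,(\delta C)(\partial)]+\lambda e^{-\lambda u}P(ve^{\lambda u})=0 .
\end{equation}

Let $\sigma,\tau$ be the symbols of $D,T$. We give $D$ the \emph{weight} $1$ and $T$ the weight $2$. The symbol of $P$ is $\sigma F_1(\sigma,\tau)$, with $b=F_1(0,1)\neq0$. Put $d'=d-\frac52$, and define $b_n$ and $\alpha_n$ by
$$F_1(\sigma,\tau+\lambda)=\sum_{n\geq-1}b_n(\sigma,\tau)\lambda^{d-2-n},\qquad
(1+\tau\zeta)^{d'}\exp\frac{s\zeta}{1+\tau\zeta}=\sum_{n\geq0}\alpha_n(s,\tau)\zeta^n .$$
The coefficient of $\tau^{n+1}$ in $b_n$ is $b\beta_n$, where $\beta_n=\binom{d-1}{n+1}$.

\begin{lem}\label{symb}
For $-1\leq n\leq m/2$, the coefficient of $\lambda^{d-1-n}$ in the sum of the last two terms of \eqref{lineq} is $A_n\chi+B_nDv$. Here $A_n,B_n\in\DD$ do not depend on $\delta$, and:
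\begin{enumerate}[i)]
\item $B_n$ has order $n+1$ and symbol $b_n$;
\item $A_{-1}=0$, and for $n\geq0$ the operator $A_n$ has weight $2n+1$ and weighted symbol $a\sigma\alpha_n(\rho\sigma^2,\tau)$, for some $a,\rho\in K^*$ independent of $n$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $P$ kills $u$, we have $P=P_1\circ D$. Conjugation by $e^{\lambda u}$ replaces $T$ by $T+\lambda$. This gives i).

For ii), let $Q$ be any form of degree $m$ and let $\chi=Q(\nabla u)$. We claim that the coefficient of $\lambda^{m-n}$ in $[Q(\partial)]$ is $a_n\chi$, where $a_n$ has weight $2n$ and the weighted symbols have the generating function
\begin{equation}\label{gen}
(1+\tau\zeta)^{m-3/2}\exp\frac{\rho\sigma^2\zeta}{1+\tau\zeta}.
\end{equation}

Work at a point where the leaf is curved. After an affine change of coordinates and the subtraction of a constant, $u=y+x^2+\cdots$, where $x,y$ have weights $1,2$ and the dots have weight at least $3$. This change only multiplies $\sigma$ by a non zero constant in the weighted symbols. Give $\xi_1^i\xi_2^{m-i-l}\xi_3^l$ the weight $i+2l$. The map $Q\mapsto\chi$ respects the weight filtrations and has leading part $Q(2x,1,-u-x^2)$. It is bijective modulo weight $2n+1$, because $2n\leq m$.

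Now give $\lambda$ the weight $-2$. One sees that the coefficient of $\lambda^{m-n}$ in $[Q(\partial)](0)$ vanishes on monomials of weight greater than $2n$, and that on monomials of weight $2n$ it can be computed with $u=y/z+x^2/z^2$. For this $u$, apply first $\partial_y$, then $\partial_x$, then $\partial_z$. With $\zeta=1/\lambda$, the value of $\lambda^{-m}[Q(\partial)](0)$ on the monomial above is $0$ for $i$ odd, and for $i$ even it is
$$\frac{i!}{(i/2)!}\zeta^{i/2}\cdot(m-1)(m-2)\cdots(m-l)(-\zeta)^l .$$
To get the symbols, evaluate this linear form on $e^{\sigma x+\tau u}=e^{\sigma x-\tau x^2}e^{-\tau\xi_3}$, where $x=\xi_1/2$. The second factor gives $(1+\tau\zeta)^{m-1}$. On the powers of $x$ we have the moments of a Gaussian of variance $\zeta/2$, so the first factor gives $(1+\tau\zeta)^{-1/2}\exp\big(\sigma^2\zeta/4(1+\tau\zeta)\big)$. This proves the claim.

Finally, $A$ has order $k$ and its symbol vanishes simply at $du$. So its term of highest weight is $aDT^{k-1}$ with $a\neq0$. Replacing $T$ by $T+\lambda$ multiplies \eqref{gen} by $a\sigma(1+\tau\zeta)^{k-1}$, and ii) follows.
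\end{proof}

\subsection{Elimination}
The first term of \eqref{lineq} lies in the $\widehat K$-span of the polynomials $[\partial^\alpha C(\partial)]$ with $|\alpha|\leq k$. Take a reduced echelon basis of their $K$-span, and call $n$ a \emph{pivot} if one of its elements has degree $d-1-n$. There are at most $\binom{k+2}2$ pivots. Among $\binom{k+2}2+1$ disjoint intervals, one contains no pivot. So there is a bounded $n_0\geq1$ such that
$$[n_0,N],\qquad N=2(n_0+k+3)^2,$$
contains no pivot. Subtracting combinations of the coefficients of smaller index, we get from \eqref{lineq}
\begin{equation}\label{sys}
\widetilde A_n\chi+\widetilde B_nDv=0\qquad(n_0\leq n\leq N),
\end{equation}
where $\widetilde A_n$ and $\widetilde B_n$ again satisfy i) and ii). This is a system of bounded size.

\begin{lem}\label{nondeg}
The following holds over the algebraic closure of $K$.
\begin{enumerate}[a)]
\item The forms $b_n$, for $n_0\leq n<N$, have no common zero except the origin.
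\item For $\tau\neq0$ and any $s$, the vectors $(\alpha_n(s,\tau))_{n_0\leq n\leq N}$ and $(\beta_n\tau^{n+1})_{n_0\leq n\leq N}$ are independent.
\end{enumerate}
\end{lem}

\begin{proof}
a) A common zero can be written $(1,\tau_0)$. Work near a general point. Then
$$F_1(t,1+t\tau_0)=g(t)+O(t^{N+1}),\qquad\deg g\leq n_0,\quad g(0)\neq0 .$$
Write the covector $t\,dx+(1+t\tau_0)\,du$ as $\eta(t)(\alpha\,dx+dy)$. Then $\eta$ is affine in $t$, and $\alpha$ is a M\"obius function of $t$, equal to $\alpha_0=u_x/u_y$ at $t=0$. The form $F_1$ is the product of the symbol of $C(\partial)$ by a form of degree $k-1$. Put
$$\varphi(x,y,\alpha)=\partial_\alpha\log C(\alpha,1,-y-\alpha x),\qquad h=n_0+k+1 .$$
Modulo $(\alpha-\alpha_0)^N$, the function $\varphi$ is the logarithmic derivative of a rational function of $\alpha$ with at most $h$ distinct zeros and poles. This derivative is a quotient of polynomials of degree at most $h$.

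Let $\Delta$ be the Wronskian, with respect to $\alpha$, of the functions $\alpha^i$ and $\alpha^i\varphi$ for $0\leq i\leq h$. It vanishes to order at least $N-2h-1$ along the surface $\alpha=u_x/u_y$. It is not identically zero, because $\varphi$ has $m>h$ distinct poles.

Now use the coordinates $(x,\alpha,\beta)$, where $\beta=-y-\alpha x$. The former $\partial_\alpha$ becomes $\partial_\alpha-x\partial_\beta$, and $C(\alpha,1,\beta)$ does not depend on $x$. So $\Delta$ is a polynomial in $x$ of degree at most $2(h+1)^2$. Since $u$ is not linear, the surface is a graph over $(\alpha,\beta)$. Hence $N-2h-1\leq2(h+1)^2$, which contradicts $N=2(h+2)^2$.

b) By homogeneity we may take $\tau=1$. The generating function gives
$$(n+1)\alpha_{n+1}+(2n-d'-s)\alpha_n+(n-1-d')\alpha_{n-1}=0 .$$
Suppose that $\alpha_n=t\beta_n$ on $[n_0,N]$. Since $d'$ is not an integer and $\alpha_0=1$, two consecutive $\alpha_n$ cannot both vanish, so $t\neq0$. Then for $n_0<n<N$
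$$\frac{(n+1)(d-2-n)}{n+2}+2n-d'-s+\frac{(n-1-d')(n+1)}{d-1-n}=0 .$$
As a function of $n$, the left side has a pole at $-2$ and a numerator of degree at most $3$. It cannot have four zeros.
\end{proof}

\subsection{Differential equations along the leaves}

\begin{prop}\label{ode}
There are non zero operators in $K[D]$, of bounded order, which annihilate $\chi$ and $Dv$ for every $\delta$. Moreover, as $\delta$ ranges over the derivations with $\delta C=0$, the functions $Dv$ span a space of bounded dimension.
\end{prop}

\begin{proof}
The second assertion follows from \eqref{sys}, lemma \ref{nondeg} a) and lemma \ref{unif}.

For the first, let $M$ be the $\DD$-module with generators $\chi,w$ and relations $\widetilde A_n\chi+\widetilde B_nw=0$. Let $I$ be the left ideal of the operators which annihilate both generators. By lemma \ref{unif} it is enough to prove that $I\cap K[D]\neq0$. We do so by varying the weights, as in the theory of Gr\"obner fans (\cite{SST}).

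For $\theta\geq1$, give $D,T$ the degrees $1,\theta$. For $\theta$ rational, let $Z_\theta$ be the support of the graded module of $M$. To compute it we may give $\chi$ the degree $0$ and $w$ any rational degree $t$. We claim that
\begin{equation}\label{supp}
Z_1\subset\{\sigma=0\},\qquad Z_\theta\subset\{\sigma\tau=0\}.
\end{equation}

Let $1\leq\theta<2$. Then $\widetilde A_n$ has degree $2n+1$ and its initial form is a multiple of $\sigma^{2n+1}$. The operator $\widetilde B_n$ has degree $\theta(n+1)$. Its initial form is $b_n$ if $\theta=1$, and a multiple of $\tau^{n+1}$ otherwise. The difference of the two degrees increases strictly with $n$. Take $t$ strictly between its values at $N-1$ and $N$. In the graded module, $\sigma^{2N+1}$ then annihilates $\chi$, and the initial forms of the $\widetilde B_n$ with $n<N$ annihilate $w$. This gives \eqref{supp}, with the help of lemma \ref{nondeg} a) when $\theta=1$.

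Let $\theta\geq2$ and take $t=1-\theta$. The initial relations are
$$a\sigma\alpha_n(s,\tau)\chi+b\beta_n\tau^{n+1}w=0,$$
with $s=\rho\sigma^2$ if $\theta=2$, and $s=0$ if $\theta>2$. By lemma \ref{nondeg} b) they have rank two wherever $\sigma\tau\neq0$. The claim is proved.

Since $\DD/I$ embeds in $M^2$, the zeros of the initial ideal $\ini_\theta I$ lie in $Z_\theta$. In particular $I\neq0$. For $\theta$ irrational, $\ini_\theta I$ is a monomial ideal. So for every real $\theta\geq1$
$$\ini_\theta I=\sigma^{i(\theta)}\tau^{l(\theta)}J_\theta ,$$
where $J_\theta$ has finite colength. The operators of degree at most $n$ therefore span $f(\theta)n+O(1)$ dimensions in $\DD/I$, where $f(\theta)=i(\theta)/\theta+l(\theta)$.

Comparing the filtrations gives $f(\theta')\leq f(\theta)\leq f(\theta')\theta'/\theta$ for $\theta<\theta'$, so $f$ is continuous. For $n$ large, $\sigma^{i(\theta)+n}\tau^{l(\theta)}$ and $\sigma^{i(\theta)}\tau^{l(\theta)+n}$ are initial forms of elements of $I$, and they remain so for $\theta'$ near $\theta$. Thus $i(\theta')\leq i(\theta)$ and $l(\theta')\leq l(\theta)$, and the continuity of $f$ forces equality. So $i$ and $l$ are constant, and $l=0$ by \eqref{supp}.

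For $\theta>i$ we get $f(\theta)<1$. Hence $1,D,\dots,D^n$ are dependent in $\DD/I$ for $n$ large.
\end{proof}

\section{Determination of the non linear part}

\subsection{The main result}

\begin{theo}\label{main}
For every $k\geq1$ there is a constant $c(k)$ with the following property. Let $\W$ be a $d$-web of maximal rank with exactly $k$ non linear foliations, where $d\geq c(k)$, and let $\Leg C$ be its linear part. If $\mu(\W)>c(k)$, there is a pencil of curves of the dual plane, whose general member is irreducible of degree $\nu\geq2$, such that\/:
\begin{enumerate}[i)]
\item the non linear foliations of $\W$ belong to $\Leg\F$, where $\F$ is the foliation defined by the pencil;
\item $C$ contains at least $\mu(\W)-c(k)$ members of the pencil;
\item either $\F$ has degree one, so that $\Leg\F$ consists of the orbits of a projective vector field, or $\F$ has degree two and is a pencil of conics.
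\end{enumerate}
In particular $k\leq2$ and $\mu(\W)\leq d/\nu+c(k)$.
\end{theo}

\begin{cor}\label{count}
For $d\geq c(k)$, a $d$-web of maximal rank with exactly $k$ non linear foliations has at most $d/2+c(k)$ moduli if $k=1$ or $2$, and at most $c(k)$ moduli if $k\geq3$.
\end{cor}

For instance, let $C$ be a very general curve of degree $m$, or a very general union of $m$ lines, concurrent or not. If $m$ is large in terms of $k$, then $\Leg C$ cannot be completed into a web of maximal rank by $k$ non linear foliations.

\subsection{The pencil}
Let $\QQ$ be the space of the forms $\delta C$. By proposition \ref{ode}, $\mu(\W)-\dim\QQ$ is bounded. Let $c\geq1$ bound the orders in that proposition, for all $j$. We assume that $\dim\QQ>c^2$. An index $j$ will mark the objects attached to $u_j$.

\begin{lem}\label{pencil}
There is a pencil $s=S_0/S_1$, with irreducible general member of degree $\nu\geq2$, such that $s$ is constant on the dual leaves of $u_1,\dots,u_k$.
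\end{lem}

\begin{proof}
By proposition \ref{ode}, the restriction of $\QQ$ to a general dual leaf has dimension at most $c$. So this leaf lies on a curve of degree at most $m$. Consider the constructible set of all irreducible curves on which the restriction of $\QQ$ has dimension at most $c$. Let $Y$ be the union of its components of positive dimension. It contains the closures of the general dual leaves of each $u_j$.

Suppose that two curves of $Y$ pass through a general point. Then some open set carries two transverse foliations by curves of $Y$. In adapted coordinates, the elements of $\QQ$ satisfy an ordinary differential equation of order at most $c$ in each variable. So $\dim\QQ\leq c^2$, which is excluded.

Hence $Y$ is an irreducible curve, with one member through a general point. By L\"uroth's theorem it is a pencil. Dual leaves are not lines, so $\nu\geq2$.
\end{proof}

We say that a property holds for \emph{most} $\delta$ if it holds on a subspace of bounded codimension in the space of derivations.

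\begin{lem}\label{most}
For most $\delta$, all $D_jv_j$ vanish, $\delta C/C$ is a rational function of $s$, and $\delta A=0$.
\end{lem}

\begin{proof}
\emph{The foliations do not move.} For $u=u_j$ write $s(\nabla u)=\phi(u)$, with $\phi$ non constant, and apply $\delta$. The vector $(\nabla s)(\nabla u)$ is the tangent line to the dual leaf, so it is proportional to $(x,y,1)$. Hence it is orthogonal to $\nabla v$. We get $(\delta s)(\nabla u)=\phi'(u)v+(\delta\phi)(u)$, and therefore
$$D\big((\delta s)(\nabla u)\big)=\phi'(u)\,Dv .$$
By proposition \ref{ode}, the functions $\delta s$ span a bounded number of dimensions on a general member of the pencil. If $\delta s$ vanishes on three members, its numerator $S_1\delta S_0-S_0\delta S_1$, of degree $2\nu$, is zero. So for most $\delta$ we have $\delta s=0$, hence $D_jv_j=0$ for all $j$. Equation \eqref{lineq} becomes
\begin{equation}\label{red}
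[(\delta A)\,C(\partial)]_j+[A\,(\delta C)(\partial)]_j=0\qquad(1\leq j\leq k).
\end{equation}

We shall use the following remark. If $H\in K[D]$ annihilates $\chi$, then $HT^n\chi\in\sum_{i<n}K[D]T^i\chi$. So for every $B\in\DD$ of bounded order, $B\chi$ is annihilated by a non zero element of $K[D]$ of bounded order, independent of $\delta$. By lemma \ref{sep}, \emph{a relation $\sum_jB^{(j)}\chi_j=0$ of bounded order implies that each term vanishes for most $\delta$.}

\emph{The quotient $\delta C/C$.} Put $g_j=C(\nabla u_j)$. For $B$ of order at most $k$, consider the $3k$ coefficients of $\lambda^d,\lambda^{d-1},\lambda^{d-2}$ in the polynomials $[BC(\partial)]_j$. They are $K$-linear in the $3k$ coefficients of $B$ of orders $k,k-1,k-2$, and they vanish for $B=A$. So they satisfy a non trivial linear relation.

A binary form of degree at least $k-1$ takes arbitrary values at $du_1,\dots,du_k$. So the relation involves the coefficients of $\lambda^{d-2}$, say with factors $c_j$. Taking $B$ of order $k-2$ gives
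\begin{equation}\label{cj}
\sum_jc_jg_j\,G(du_j)=0\quad\text{for every binary form $G$ of degree $k-2$},
\end{equation}
so no $c_j$ is zero. Applied to \eqref{red}, the relation reads $\sum_jc_j(A_1^{(j)}+h_jA_0^{(j)})\chi_j=0$, with $h_j\in K$. Dropping the index, we have $(A_1+hA_0)\chi=0$ for most $\delta$.

Since $[AC(\partial)]=0$, we have $A_0g=A_1g=0$. The operator $A_0$ lies in $K[D]$. Moreover $A_1=A_0a_1+A'$, where $A'$ is the coefficient of $\lambda^{k-2}$ in $A(D,T+\lambda)$. The commutators with $u$ are $a_1u-ua_1=m-\frac32$ and $A'u-uA'=(k-1)A_0$. So $A_1(gu)=uA_1g+d'A_0g=0$.

Thus $(A_1+hA_0)\circ g$ has weight $3$ and annihilates $1$ and $u$. It is therefore equal to $H\circ D$, with $H\in d'agT+K[D]$. So $\eta=D(\chi/g)$ satisfies an equation $T\eta\in K[D]\eta$, and also an equation of bounded order in $K[D]$. Hence the functions $\eta$ span a space of bounded dimension. For most $\delta$ we get $\eta=0$. Then $\delta C/C$ is constant on the general member of the pencil, so it is a rational function of $s$.

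\emph{The operator does not move.} The coefficient of $\lambda^d$ in \eqref{red} shows that the part of order $k$ of $\delta A$ vanishes at every $du_j$. It has no term $\partial_x^k$, so it is zero. Suppose that $\delta A$ has order at most $k-1-n$, with $0\leq n\leq k-1$, and let $G$ be its symbol of that order. Then $g_jG(du_j)=-A_n^{(j)}\chi_j$.

If $n=0$, the right side vanishes, because $\chi_j/g_j$ is a function of $u_j$. If $n\geq1$, then \eqref{cj} gives
$$\sum_jc_j(\partial_yu_j)^{n-1}A_n^{(j)}\chi_j=0,$$
so the right side vanishes for most $\delta$. In both cases $G=0$. After $k$ steps, $\delta A=0$.
\end{proof}

\subsection{Identification of the pencil}

\begin{prop}\label{ident}
Let $u$ be a non linear foliation. Let $r$ be a non constant rational function on the dual plane which is constant on the dual leaves, and let $\F$ be the foliation it defines. Let $C\neq0$ and $Cr$ be forms, and let $A$ be an operator whose symbol vanishes simply at $du$. Suppose that $A\circ C(\partial)$ and $A\circ(Cr)(\partial)$ kill $u$. Then $\Leg\Lambda\boxtimes\Leg\F$ has maximal rank for every irreducible invariant curve $\Lambda$.
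\end{prop}

\begin{proof}
We use homogeneous coordinates $\mathbf x=(x_1,x_2,x_3)$. Subscripts on $u$ and $r$, and after a comma, denote derivatives, and repeated indices are summed. At a general point, choose the first integral so that $u=r(\nabla u)$. The map $\mathbf x\mapsto\xi=\nabla u$ is \'etale and $\mathbf x\cdot\xi=0$. So $du=-\mathbf x\cdot d\xi$, that is
\begin{equation}\label{leg}
\mathbf x=-\nabla r(\xi),\qquad\Hess u=-(\Hess r)^{-1}.
\end{equation}
In particular $\mathbf x$ and all the derivatives of $u$ are rational functions of $\xi$.

\emph{Formal waves.} A \emph{wave} is a series $\psi e^{\lambda u}$, where $\psi$ is a Laurent series in $1/\lambda$ whose coefficients are homogeneous functions of a given degree. Non zero forms act bijectively on waves. So $\varphi(\partial)$ is defined for every homogeneous rational function $\varphi$, and it is given by the usual symbolic expansion. If $\varphi$ has degree $n$,
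$$[\varphi(\partial)]=\lambda^n\Big(\varphi+\frac1{2\lambda}\varphi_{,ab}u_{ab}+\frac1{\lambda^2}\Big(\frac16\varphi_{,abc}u_{abc}+\frac18\varphi_{,abcd}u_{ab}u_{cd}\Big)+\cdots\Big).$$
For a series $\omega=\sum\omega_i(u)\lambda^{-i}$, put
$$\omega^\sharp(\psi e^{\lambda u})=\sum_{i,l}\frac{\lambda^{-i}}{l!}\,\omega_i^{(l)}(u)\,(\partial_\lambda^l\psi)\,e^{\lambda u}.$$
This operator commutes with multiplication by functions and with the partial derivatives, hence with every $\varphi(\partial)$.

The leading coefficient of a wave annihilated by $A$ satisfies a linear equation of order one along the leaves. So it is determined up to multiplication by a function of $u$. By successive approximation, $(Cr)(\partial)e^{\lambda u}=\omega^\sharp C(\partial)e^{\lambda u}$ for some $\omega$. Cancelling $C(\partial)$, we get
\begin{equation}\label{eig}
r(\partial)e^{\lambda u}=\omega\,e^{\lambda u},\qquad\omega=u+\omega_1(u)\lambda^{-1}+\omega_2(u)\lambda^{-2}+\cdots .
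\end{equation}

\emph{The zeros and poles of $\det\Hess r$ are invariant curves.} This is clear for the poles. Suppose that $\det\Hess r$ vanishes on a curve which is not invariant. At a general point of this curve $dr\neq0$, and the leaf has contact of some finite order $n\geq3$ with its tangent. In suitable coordinates $\alpha=\xi_1/\xi_2$ and $\beta=\xi_3/\xi_2$,
$$\lim_{\varepsilon\to0}\varepsilon^{-n}\big(r(\varepsilon\alpha,\varepsilon^n\beta)-r(0)\big)=r_0=-\beta-\alpha^n/n .$$

Let $\Gamma(r)$ be the coefficient of $\lambda^{-2}$ in $[r(\partial)]$. By \eqref{leg} it is a rational expression in the derivatives of $r$, with a power of $\det\Hess r$ as denominator. It is invariant under linear changes of coordinates, and $\Gamma(tr+t')=\Gamma(r)/t$. By \eqref{eig} we have $d\Gamma(r)\wedge dr=0$. So the same identity holds for $r_0$.

Now $r_0$ corresponds to $u=y+\phi(x)$, where $\phi'=x^{1/(n-1)}$. The operator $\partial_y^{-1}\partial_z$ contributes no term in $\lambda^{-2}$. Hence
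$$-n\,\Gamma(r_0)=\binom n3\phi'^{\,n-3}\phi'''+3\binom n4\phi'^{\,n-4}\phi''^2=-\binom n3\frac{n+1}{4(n-1)^2}\,x^{-n/(n-1)} .$$
This is not constant on the leaves, a contradiction.

\emph{An operator which kills $\Leg\F$.} Let $X=X_a\,\partial/\partial\xi_a$ be a homogeneous polynomial vector field of degree $q=\deg\F$ defining $\F$. By the previous step,
$$\kappa=\dv X+\tfrac12X(\log\det\Hess r)$$
has no pole, so it is a form of degree $q-1$. Put $Y=x_aX_a(\partial)+\kappa(\partial)$, an operator of order $q$. For every homogeneous rational function $\varphi$,
\begin{equation}\label{comm}
\varphi(\partial)\,Y=Y\varphi(\partial)+(X\varphi)(\partial).
\end{equation}

We show that $[Y]$ has degree at most $q-2$. The coefficient of $\lambda^q$ is $x_aX_a(\nabla u)=-Xr=0$. Differentiating this identity shows that the map $\mathbf x\mapsto\xi$ sends the vector field with components $f_b=x_aX_{a,b}(\nabla u)$ to $-X$. By \eqref{leg}, it follows that $\dv f=-\dv X-X(\log\det\Hess r)$. On the other hand $\dv f=\dv X+x_aX_{a,bc}u_{bc}$. So the coefficient of $\lambda^{q-1}$, which is $\frac12x_aX_{a,bc}u_{bc}+\kappa$, vanishes.

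By \eqref{eig} and \eqref{comm}, the wave $Z=Ye^{\lambda u}$ satisfies $r(\partial)Z=\omega^\sharp Z$. Suppose that it has a leading term $\lambda^n\psi_0\neq0$. The function $\psi_0$ is homogeneous of degree $1-q$. By \eqref{leg} and Euler's identity, the coefficient of $\lambda^{n-1}$ in $(r(\partial)-\omega^\sharp)Z$ is
$$r_a\,\partial_a\psi_0-n\psi_0=(q-1-n)\psi_0 .$$
This is not zero, since $n\leq q-2$. So $Z=0$, and $Y$ kills $u$. The coefficients of $[Y]$ are rational functions of $\xi$, and every foliation of $\Leg\F$ comes from a local inverse of $\xi\mapsto-\nabla r(\xi)$. So $Y$ kills all of $\Leg\F$.

Finally $X\Lambda=h\Lambda$ for some form $h$, and \eqref{comm} gives
$$\Lambda(\partial)\circ Y=(Y+h(\partial))\circ\Lambda(\partial).$$
This operator has order $q+\deg\Lambda$, and it kills $\Leg\F$ and $\Leg\Lambda$. Proposition \ref{crit} concludes.
\end{proof}

\subsection{Proof of the main result}
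If $c(k)$ is large enough, then $\dim\QQ>c^2$, and lemma \ref{pencil} gives the pencil and i).

By lemma \ref{most}, a subspace $\QQ'$ of bounded codimension in $\QQ$ consists of forms $C\cdot R(s)$ such that $A\circ(C\cdot R(s))(\partial)$ kills $u_1,\dots,u_k$. The polar divisor of $R(s)$ is contained in the reduced curve $C$. So $R$ has only simple poles, at values whose member is contained in $C$. Hence $C$ contains at least $\dim\QQ'-1$ members. This is ii). Distinct members have no common component, so $\mu(\W)\leq d/\nu+c(k)$.

Enlarging $c(k)$, we may assume that $\dim\QQ'\geq2$. Then some $r=R(s)$ is not constant, and proposition \ref{ident} applies. Take for $\Lambda$ a general member of the pencil. Its dual varies with the member, so it is not contained in the discriminant of $\Leg\F$. Theorem \ref{FMP} gives iii), and then i) gives $k\leq\deg\F\leq2$. \qed

\section{Examples}

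We use proposition \ref{crit} to check that the bounds are sharp. Let $t_1,\dots,t_n$ be algebraically independent numbers.

\medskip
\emph{Orbits.} Let $C=\prod_i(\xi_1^\nu-t_i\xi_2^{\nu-1}\xi_3)$ and $Y=x\partial_x+\nu z\partial_z$. Then $C(\partial)\circ Y=(Y+n\nu)\circ C(\partial)$. So $\Leg C$ and the orbits of $Y$ form a web of maximal rank, as proved in \cite{MPP}. Here $k=1$, $d=n\nu+1$ and $\mu\geq n$. Thus the bound $d/\nu+c(k)$ is sharp for every $\nu$.

\medskip
\emph{Conics.} Let $a_1,a_2,a_3$ be distinct, and let $C=\prod_i\big(\sum_l(a_l-t_i)\xi_l^2\big)$. The operator
$$Y=(a_2-a_3)x_1\partial_2\partial_3+(a_3-a_1)x_2\partial_3\partial_1+(a_1-a_2)x_3\partial_1\partial_2$$
commutes with $C(\partial)$. It kills the two foliations by the confocal conics $\sum_lx_l^2/(a_l-u)=0$. We recover the webs of \cite{FMP}, with $k=2$, $d=2n+2$ and $\mu\geq n$. So corollary \ref{count} is sharp for $k=1$ and $k=2$, up to the constant.

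\medskip
\emph{A curve which is not invariant.} Let $C=(\xi_1^l-\xi_2^l)\prod_i(\xi_1\xi_2-t_i\xi_3^2)$ and $u=xy$. Then $C(\partial)f(u)=(y^l-x^l)g(u)$ for some function $g$. So the operator
$$(x\partial_x-y\partial_y)\circ(y^l-x^l)^{-1}\circ C(\partial)$$
kills $\Leg C$ and $u$, and the web has maximal rank. For $n=0$ this is one of the series of \cite{PP1}. The $l$ lines of $C$ are not invariant under the pencil, and $l$ is arbitrary. So in theorem \ref{main} one cannot ask that $C$ be invariant, nor that the part of $C$ outside the pencil have bounded degree.

\end{document}
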